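\documentclass[11pt, oneside]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}
\newcommand{\ve}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newenvironment{proofc}{\begin{proof}[Proof of Claim]}{\end{proof}}

\begin{document}

\title{A short proof of the Total Coloring Conjecture\\ for graphs with large minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Henderschedt, McDonald and Shan that $\chi_T(G)\le\Delta(G)+2$ whenever $G$ has $n\ge n_0(\ve)$ vertices and $\delta(G)\ge\frac12(1+\ve)n$. The proof quotes only Vizing's Theorem and the inequalities of Markov and Chernoff, and it shows that $n\ge(20/\ve)^4$ suffices.
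\end{abstract}

\section{Introduction}

A \emph{total coloring} of a graph $G$ gives a color to every vertex and every edge, in such a way that no two adjacent or incident elements share a color. The fewest colors with which this can be done is the \emph{total chromatic number} $\chi_T(G)$. All graphs here are finite and simple, and all edge-colorings, partial or not, are proper. We write $\delta(G)$, $\Delta(G)$ and $\overline G$ for the minimum degree, the maximum degree and the complement of $G$.

Behzad~\cite{Behzad} and Vizing~\cite{Vizing68} conjectured that $\Delta(G)+2$ colors are always enough; this is the \emph{Total Coloring Conjecture}. For graphs on $n$ vertices, Hilton and Hind~\cite{HH} proved it when $\Delta(G)\ge\frac34n$, and Dalal, McDonald and Shan~\cite{DMS} proved it for large regular graphs of degree at least $\frac12(1+\ve)n$. Henderschedt, McDonald and Shan~\cite{HMS} then proved it for all large graphs with $\delta(G)\ge\frac12(1+\ve)n$. Very recently Chen, Folz and Shan~\cite{CFS} reached the wider range $\Delta(G)\ge\frac12(n-1)$ for large $n$. They deduce this from their proof of the Conformability Conjecture, which takes over forty pages and also relies on their theorem on edge-colorings with prescribed palettes. Our purpose is to give a short and elementary proof of the theorem of~\cite{HMS}, in the following explicit form.

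\begin{theorem}\label{main}
Let $\ve>0$. Every graph $G$ on $n\ge(20/\ve)^4$ vertices with $\delta(G)\ge\frac12(1+\ve)n$ satisfies $\chi_T(G)\le\Delta(G)+2$.
\end{theorem}

Equivalently, the conjecture holds whenever $\delta(G)\ge\frac n2+10n^{3/4}$.

We use the following translation into edge-coloring from~\cite{DMS,HMS}. Given a matching $M$ in $\overline G$, form $G^M$ by adding to $G$ the edges of $M$, a new vertex $x$, and the set $E(x)$ of edges from $x$ to all vertices of $G$ not covered by $M$. A $(\Delta(G)+2)$-edge-coloring of $G^M$ is \emph{good} if no color is repeated on $M\cup E(x)$.

To find a good edge-coloring, we take any $(\Delta(G)+1)$-edge-coloring of $G$ and reserve a random set of its color classes. With a few reserved edges, we adjust $|M|$ of the other classes so that each takes in one edge of $M$. A fan argument then colors all remaining edges from scratch. Section~2 chooses $M$, Section~3 gives the fan argument, and Section~4 adjusts the color classes.

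Several ingredients have earlier sources. Removing one matching for each pair of like-colored vertices, and edge-coloring what is left together with an added vertex, is a classical approach to total coloring dense graphs (see~\cite{HH}). Enlarging color classes along short alternating paths through a randomly chosen subgraph is a method of Perkovi\'c and Reed~\cite{PR}, also used in~\cite{DMS,HMS}. The savings here come from two observations. First, reserving whole color classes introduces no error in the degrees, so only $O(n)$ repairs are needed in all. Second, after these repairs the fan argument never has to switch an alternating path in a color used on $M$. As a result we need no regularization, no bipartition of the vertices and no cases according to the degree sequence, and we do not use the theorem of Hilton and Hind.

\section{Reduction}

We will deduce Theorem~\ref{main} from the following statement.

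\begin{theorem}\label{thm:reduced}
Let $\ve>0$, and let $G$ be a graph on $n\ge(20/\ve)^4$ vertices with $\delta(G)\ge\frac12(1+\ve)n$. If $M$ is a matching in $\overline G$ of size $n-1-\Delta(G)$, then $G^M$ has a good edge-coloring.
\end{theorem}

The existence of such a matching is a standard fact, whose proof we include.

\begin{lemma}\label{lem:matching}
If $G$ is an $n$-vertex graph with $\Delta(G)\ge\frac n2$, then $\overline G$ has a matching of size $m=n-1-\Delta(G)$.
\end{lemma}

\begin{proof}
We have $\delta(\overline G)=m$ and $2m\le n$. Suppose that a maximum matching $N$ of $\overline G$ has $|N|<m$, and take two vertices $u,v$ that it does not cover. All their neighbors in $\overline G$ are covered, so $\overline G$ has at least $2m>2|N|$ edges from $\{u,v\}$ to $V(N)$. Some edge of $N$ meets three of these, and its ends can be named $a,b$ so that $ua,vb\in E(\overline G)$. Replacing $ab$ with $ua$ and $vb$ enlarges $N$, a contradiction.
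\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} from Theorem~\ref{thm:reduced}]
Take $M$ from Lemma~\ref{lem:matching}, and take a good edge-coloring of $G^M$. Keep the colors on $E(G)$, and give each vertex of $G$ the color of the unique edge of $M\cup E(x)$ incident with it. This color is on no edge of $G$ at that vertex. Two vertices get the same color only if they are the ends of an edge of $M$, and then they are not adjacent in $G$.
\end{proof}

\section{An edge-coloring lemma}

Under a partial edge-coloring, a color is \emph{present} at a vertex if some edge at that vertex has this color, and it is \emph{missing} there otherwise. Given a graph $H$, let $H^+$ be obtained by joining each $v\in V(H)$ to its own new vertex by an edge $p(v)$. The term \emph{pendant edge} always refers to one of the edges $p(v)$. The color of $p(v)$ records a color that the edges of $H$ leave unused at $v$; leaves serve a similar purpose in~\cite{CFS}.

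The next lemma is proved with the multifan form of Vizing's argument~\cite{SSTF,Vizing64}. Multifans that avoid a given matching also appear in~\cite{DMS,HMS}. The point of our version is condition~(b), which lets the argument run with no additional colors.

\begin{lemma}\label{lem:extension}
Let $H$ be a graph, let $x\in V(H)$, let $M=\{e_1,\ldots,e_m\}$ be a matching in $H$, and let $q$ be a positive integer. Suppose that $F_1,\ldots,F_m$ are pairwise edge-disjoint matchings in $H^+$ such that:
\begin{enumerate}[(a)]
\item each $F_i$ contains $e_i$ and does not cover $x$;
\item each $F_i$ contains at most one pendant edge;
\item each vertex of $H$ is incident with at most $q$ edges of $H^+$ outside $F_1\cup\dots\cup F_m$.
\end{enumerate}
Then $H$ has an $(m+q)$-edge-coloring in which each $e_i$ has color $i$ and the colors $1,\ldots,m$ are missing at $x$.
\end{lemma}

\begin{proof}
Call the colors $1,\ldots,m$ \emph{special} and the other $q$ colors \emph{ordinary}. Consider the partial $(m+q)$-edge-colorings of $H^+$ whose special color classes satisfy (a)--(c) in place of $F_1,\ldots,F_m$. There is at least one, by hypothesis. Call such a coloring \emph{optimal} if it colors as many edges as possible, and let $\varphi$ be optimal.

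By (c), both ends of any uncolored edge have a missing ordinary color. In particular, optimality forces every pendant edge to be colored. We are done unless some $uv\in E(H)$ is uncolored, so suppose that this happens, with the ends named so that $u\ne x$. A \emph{multifan} is a sequence $(y_0,\beta_0),\ldots,(y_t,\beta_t)$ of vertex--color pairs, with $t\ge0$, such that:
\begin{itemize}
\item $y_0=v$, and $\beta_0$ is an ordinary color missing at $v$;
\item $y_1,\ldots,y_t$ are distinct neighbors of $u$ in $H$, starting with $y_1=v$, and $\beta_j$ is the color of $p(y_j)$ for $j\ge1$;
\item for $j\ge2$, the edge $uy_j$ is not in $M$ and has one of the colors $\beta_0,\ldots,\beta_{j-1}$.
\end{itemize}

\begin{claim}\label{claim:shift}
For any optimal coloring that leaves $uv$ uncolored, and any multifan, each $\beta_j$ is the color of an edge of $H$ at $u$.
\end{claim}

\begin{proofc}
Suppose that $\beta_j$ is not. If $p(u)$ has color $\beta_j$, then $\beta_j$ is ordinary (by (b), when $j\ge1$), and we recolor $p(u)$ with an ordinary color missing at $u$. So we may assume that $\beta_j$ is missing at $u$.

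If $j\ge2$, exchange the colors of $uy_j$ and $p(y_j)$. The coloring stays proper, and now some $\beta_h$ with $h<j$ is missing at $u$. Repeat with $h$ in place of $j$ until the index is $0$ or $1$. In the first case color $uv$ with $\beta_0$. In the second, recolor $p(v)$ with $\beta_0$ and color $uv$ with $\beta_1$.

No edge of $M$ has been recolored. Every color that was present at a vertex of $H$ is again present there, and only $u$ can have gained a special color. Hence (a) and (c) hold. So does (b), because a special color that is moved onto a pendant edge is moved off another pendant edge in the next step. One more edge is now colored, contrary to optimality.
\end{proofc}

Take a longest multifan for $\varphi$, and note that $t\ge1$. By Claim~\ref{claim:shift} and maximality, each of $\beta_0,\ldots,\beta_t$ is the color of one of $uy_2,\ldots,uy_t$ or of an edge of $M$ at $u$. There are at most $t$ such edges, so two of the $\beta_j$ are equal. Shorten the multifan so that $\beta_0,\ldots,\beta_{t-1}$ are distinct and $\beta:=\beta_t=\beta_h$ for some $h<t$. As $\beta_0\ne\beta_1$, we have $t\ge2$, and so $y_t\ne y_h$. Moreover $\beta$ is \emph{ordinary}, since either $h=0$ or two pendant edges have color $\beta$.

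Let $\alpha$ be an ordinary color missing at $u$. By Claim~\ref{claim:shift}, no $\beta_j$ equals $\alpha$. Consider the spanning subgraph of $H^+$ formed by the edges colored $\alpha$ or $\beta$. Each of $u,y_h,y_t$ is incident with at most one edge of $H$ in this subgraph. Since the components are paths and cycles, these three vertices do not all lie in one component. Let $\ell=h$ if $y_h$ is not in the component of $u$, and let $\ell=t$ otherwise. The component $K$ of $y_\ell$ then avoids $u$, and it also avoids $y_h$ if $\ell=t$.

Switch $\alpha$ and $\beta$ on $K$. Both are ordinary, so the new coloring is optimal, and no edge at $u$ has changed color. The pairs $(y_j,\beta_j)$ with $j<\ell$ are unaffected, because for each of them $\beta_j\notin\{\alpha,\beta\}$ or $y_j\notin V(K)$. Thus
\[
(y_0,\beta_0),\ldots,(y_{\ell-1},\beta_{\ell-1}),(y_\ell,\alpha)
\]
is a multifan for the new coloring. As $\alpha$ is missing at $u$, this contradicts Claim~\ref{claim:shift}.
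\end{proof}

\section{Proof of Theorem~\ref{thm:reduced}}

We need two classical results.

\begin{theorem}[Vizing~\cite{Vizing64}]\label{thm:vizing}
Every graph $G$ has a $(\Delta(G)+1)$-edge-coloring.
\end{theorem}

\begin{theorem}[Chernoff's inequality, see {\cite[Theorem 4.5]{MU}}]\label{thm:chernoff}
If $Y$ is a sum of independent $\{0,1\}$-valued random variables and has mean $\mu$, then $\Pr(Y\le\mu/2)\le e^{-\mu/8}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:reduced}]
Write $\Delta=\Delta(G)$, $H=G^M$ and $M=\{e_1,\ldots,e_m\}$, where $m=n-1-\Delta$. The degree condition gives $\ve<1$ and
\begin{equation}\label{eq:slack}
\Delta+1-m=n-2m=2\Delta+2-n\ge\ve n.
\end{equation}
Take a $(\Delta+1)$-edge-coloring of $G$ from Theorem~\ref{thm:vizing}. Some color is missing at each vertex, so it extends to a $(\Delta+1)$-edge-coloring $\psi$ of $G^+$, which we regard as a subgraph of $H^+$. Until we apply Lemma~\ref{lem:extension}, all colors refer to $\psi$. Let $n_j$ be the number of pendant edges of color $j$, so that $\sum_jn_j=n$.

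\medskip
\noindent\textbf{Step 1: Reserving colors.}

For each color $j$, split $V(G)$ into pairs, with one vertex left over if $n$ is odd, so that the ends of every edge of $G$ of color $j$ form a pair. Call these the \emph{$j$-pairs}. For distinct $u,v\in V(G)$, a \emph{$j$-link for $(u,v)$} is an ordered pair $(c,d)$ such that $\{c,d\}$ is a $j$-pair and $uc,vd\in E(G)$. The \emph{colors of the link} are $\psi(uc)$ and $\psi(vd)$. Note that either of $c,d$ determines the other.

\begin{claim}\label{claim:reserve}
There is a set $S$ of at most $\ve n/2$ colors such that, for every color $j$ and all distinct $u,v\in V(G)$, at least $1000/\ve$ of the $j$-links for $(u,v)$ have their colors in $S$.
\end{claim}

\begin{proofc}
Put each color in $S$ independently with probability $\ve/4$. There are at most $n$ colors, so $\Pr(|S|>\ve n/2)\le\frac12$ by Markov's inequality.

Fix $j,u,v$. Let $\pi$ be the permutation of $V(G)$ that exchanges the two vertices of each $j$-pair. The sets $N_G(u)$ and $\pi(N_G(v))$ share at least $2\delta(G)-n\ge\ve n$ vertices, and $\pi$ fixes at most one vertex. Hence there are at least $\ve n-1$ links. A color occurs at most once at $u$ and at most once at $v$, so each link shares a color with at most two others. We can therefore greedily select at least $(\ve n-1)/3\ge\ve n/4$ links, no two of which share a color.

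Let $Y$ count the selected links whose colors lie in $S$. It is a sum of independent indicator variables, with mean $\mu\ge(\ve n/4)(\ve/4)^2=\ve^3n/64$. From $n\ge(20/\ve)^4$ we get $\mu/2\ge1000/\ve$ and $\mu/8\ge15n^{1/4}$. By Theorem~\ref{thm:chernoff},
\[
\Pr(Y<1000/\ve)\le e^{-15n^{1/4}}\le n^{-15/4}.
\]
There are at most $n^3$ choices of $j,u,v$, so $S$ fails with probability at most $\frac12+n^{-3/4}<1$.
\end{proofc}

Fix such a set $S$, and call an edge of $G$ \emph{reserved} if its color is in $S$.

\medskip
\noindent\textbf{Step 2: Constructing the matchings.}

We find distinct colors $j_1,\ldots,j_m\notin S$ and pairwise edge-disjoint matchings $F_1,\ldots,F_m$ in $H^+$ with the following properties.
\begin{enumerate}
\item[(C1)] $F_i$ consists of $e_i$, at most one pendant edge of $G^+$, some edges of $G$ of color $j_i$, and at most $n_{j_i}+4$ reserved edges.
\item[(C2)] $F_i$ covers every vertex of $G$ at which $j_i$ is present.
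\end{enumerate}
Suppose that this has been done for all indices less than $i$, and let $e_i=ab$. Call an edge \emph{used} if it lies in $F_1\cup\dots\cup F_{i-1}$. For $v\in V(G)$, let $w(v)$ be one more than the number of used reserved edges at $v$, and write $w(X)=\sum_{v\in X}w(v)$. By (C1), at most $n+4m\le3n$ reserved edges are used, so $w(V(G))\le7n$.

We choose a vertex $z$ and a color $j$ by averaging. At least $n-2-(m-1)=\Delta\ge n/2$ vertices of $G-\{a,b\}$ have an unused pendant edge. Let $z$ be one of them with $w(z)\le14$. For each color $j$, set
\[
X_j=\bigl\{v\in V(G)\setminus\{a,b,z\}:\text{ one of $p(v),va,vb,vz$ is an edge of color $j$}\bigr\}.
\]
Then $|X_j|\le n_j+3$. Each vertex lies in at most four of these sets, so $\sum_jw(X_j)\le28n$. By~\eqref{eq:slack}, at least $\ve n/2$ colors lie outside $S\cup\{j_1,\ldots,j_{i-1}\}$. Let $j=j_i$ be one of them with $w(X_j)\le56/\ve$.

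Let $F$ consist of $ab$ and all edges of $G-\{a,b,z\}$ of color $j$. If $|X_j|$ is even, add $p(z)$ to $F$ and put $X=X_j$. If $|X_j|$ is odd, put $X=X_j\cup\{z\}$. Either way, $F$ is a matching that covers no vertex of $X$, and it covers every vertex of $V(G)\setminus X$ at which $j$ is present. Also $|X|$ is even and $|X|\le w(X)\le70/\ve$.

It remains to cover $X$. Split $X$ into pairs arbitrarily. For each of these pairs $u,v$ in turn, choose a $j$-link $(c,d)$ for $(u,v)$ such that:
\begin{enumerate}[(i)]
\item the edges $uc$ and $vd$ are reserved and not used;
\item neither $c$ nor $d$ lies in $X\cup\{a,b,z\}$ or in a link chosen for an earlier pair of $X$.
\end{enumerate}
Of the links provided by Claim~\ref{claim:reserve}, at most $w(u)+w(v)\le w(X)$ violate (i). Condition (ii) forbids at most $2|X|+3$ vertices, each of which lies in at most two links. So at most $5w(X)+6<1000/\ve$ links are excluded, and the choice is possible.

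Add $uc$ and $vd$ to $F$, and delete $cd$ if it is in $F$. By (ii), any edge of $F$ that met $c$ or $d$ before this change was an edge of $G$ of color $j$, and so was $cd$. Hence $F$ is still a matching, and it now covers $u$ and $v$ as well as everything it covered before.

When all pairs have been treated, let $F_i=F$. It contains no used edge, since $j$ is neither in $S$ nor among the earlier colors, and since $p(z)$ and the edges in (i) are unused. It has exactly $|X|\le n_j+4$ reserved edges, and it satisfies (C1) and (C2).

\medskip
\noindent\textbf{Step 3: Coloring the remaining edges.}

We apply Lemma~\ref{lem:extension} with $q=\Delta+2-m$. Conditions (a) and (b) follow from (C1). Condition (c) holds at $x$, because $d_{H^+}(x)=n-2m+1=q$ by~\eqref{eq:slack}. Now let $v\in V(G)$, and suppose that exactly $s$ of the colors $j_1,\ldots,j_m$ are present at $v$. There are $\Delta+1-m$ other colors, and $v$ is incident with one edge of $M\cup E(x)$. Therefore
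\[
d_{H^+}(v)=d_{G^+}(v)+1\le s+(\Delta+1-m)+1=s+q.
\]
By (C2), at least $s$ of the edges at $v$ lie in $F_1\cup\dots\cup F_m$, so (c) holds at $v$.

The lemma gives an edge-coloring of $H=G^M$ with $m+q=\Delta+2$ colors in which the edges of $M$ have the distinct colors $1,\ldots,m$, and the edges of $E(x)$ have distinct colors other than these. This edge-coloring is good.
\end{proof}

\end{document}
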